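# Skein valued knot contact homology and recursion for all links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skein valued recursions for HOMFLYPT polynomials in all colors have been derived from holomorphic curves for the unknot and the Hopf link. We construct such a recursion algebraically for every link. We attach to a link a module over the skein category of its conormal tori, and present it from any braid by chords and an explicit Hamiltonian. For knots, the classical limit of the Hamiltonian is the differential that defines degree zero knot contact homology. We prove that the Hamiltonian has exactly one solution with the initial condition of the conormal filling, and that this solution is the generating series of the HOMFLYPT polynomials colored by arbitrary partitions. The chords can always be eliminated, which gives one power series operator for each component. For hyperbolic knots, every polynomial operator obtained by elimination vanishes when the two framing variables are identified.

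## 1 Introduction

The colored HOMFLYPT polynomials of a link $K\subset S^3$ count holomorphic curves with boundary on its Lagrangian conormal [OV, ES21]. Curves asymptotic to Reeb chords of the Legendrian conormal are expected to control this count. For disks, the resulting structure is knot contact homology, which can be computed from a braid [EENS, Ng] and is related to the HOMFLYPT polynomials in [AENV]. Ekholm and Ng [EN] outlined a conjectural all genus theory and argued that it determines the symmetrically colored polynomials recursively.

To reach arbitrary partitions one counts curves in the skein. This was done for the unknot by Ekholm and Shende [ES20], and for the Hopf link by Ekholm, Longhi and Nakamura [ELN]. For the Hopf link the degree zero chords can be eliminated, and three polynomial operators remain that determine the partition function. It is asked in [ELN, Remark 4.3] how much of this survives for other links, and whether elimination then requires power series.

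In this paper we construct the theory for all links by algebraic and topological means. We define a module $\mathsf D_K$ that plays the role of the degree zero BRST homology of [ELN]. It is a skein module for the union of $S^3$ and the conormal, which meet along $K$. Our main results, Theorems 2.1 and 2.2, show that $\mathsf D_K$ has an explicit Hamiltonian, that the Hamiltonian quantizes knot contact homology, and that it determines the HOMFLYPT polynomials in all colors. Theorem 2.3 concerns elimination.

The closest earlier work is by Gaiotto, Kannagi and Sanjurjo [GKS] and by Webster and Zaimi [WZ]. They study a one-brane counterpart of $\mathsf D_K$, for antisymmetric colors, and [WZ] identifies its classical limit with abelianized degree zero knot contact homology. What we add is the skein valued theory, which covers all colors and retains the order of chords in the classical limit, and the uniqueness theorem.

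Several ingredients come from elsewhere. A skein module for cleanly intersecting Lagrangians is proposed in [ELN, Remark 6.3]. Our relations quantize the cord relation for broken strings [CELN]. They describe the bifundamental fields of [OV] by a quantum Weyl algebra, compare [Jo], and we solve them with the braided derivatives of [Ma]. The description of chords by vectors and covectors is that of [BEY].

Two things are not proved here. First, we do not identify our Hamiltonian with a count of holomorphic curves. The skein valued theory with repeated chords has not been constructed, see [ELN, §3.2]. The evidence for the identification is the classical limit, together with exact agreement for the unknot (Section 4.3). Second, Theorem 2.3(b) does not exclude polynomial operators that are divisible by the difference of the framing variables.

## 2 Background and main results

### 2.1 Skein modules

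Put $z=q-q^{-1}$. In the framed HOMFLYPT skein with parameter $a$, a positive crossing minus a negative crossing equals $z$ times the smoothing, a positive curl equals $a$, and the unknot equals $(a-a^{-1})/z$.

Let $K=K_1\cup\dots\cup K_m\subset S^3$ be a framed oriented link. We identify its conormal $L=L_1\sqcup\dots\sqcup L_m$ with a separate copy of a tubular neighborhood of $K$, and put $\Lambda=\partial L$. We use the parameter $a$ in $S^3$ and $b_\alpha$ in $L_\alpha$. The ground ring is $\mathbb Q(q)[a^{\pm1},b_1^{\pm1},\dots,b_m^{\pm1}]$.

The skein module of a solid torus with parameter $b$ is free on elements $\mathsf W_{\lambda,\bar\mu}$ indexed by pairs of partitions [HM, MS]. The element $\mathsf W_\lambda=\mathsf W_{\lambda,\emptyset}$ is the closure of a primitive idempotent of type $\lambda$ in the Hecke algebra. Let $\mathsf P_{i,j}$ be the standard element of the skein algebra of the boundary in the class of $i$ meridians and $j$ longitudes, with $\mathsf P_{0,0}$ the unknot. Then

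$$(\mathsf P_{1,0}-\mathsf P_{0,0})\,\mathsf W_{\lambda,\bar\mu}=z\big(b\,C_\lambda(q^2)-b^{-1}C_\mu(q^{-2})\big)\,\mathsf W_{\lambda,\bar\mu},\tag{2.1}$$

where $C_\lambda(s)=\sum_{\square\in\lambda}s^{c(\square)}$ is the content polynomial. The eigenvalue vanishes only if $\lambda=\mu=\emptyset$.

Let $\mathcal S$ be the skein category of $\Lambda$. Its objects are finite sets $S$ of framed oriented points, and its morphisms are skein classes of tangles in $\Lambda\times[0,1]$. The relative skein modules $\mathrm{Sk}(L;S)$ form an $\mathcal S$-module by stacking. They are graded by intersection numbers with meridian disks. We write $\widehat{\mathrm{Sk}}(L;S)$ for the series in which these degrees are bounded below. The partition function of $K$ is

$$\mathsf Z_K=\sum_{\lambda_1,\dots,\lambda_m}H_{K;\lambda_1,\dots,\lambda_m}(a,q)\;\mathsf W_{\lambda_1}\otimes\dots\otimes\mathsf W_{\lambda_m}\in\widehat{\mathrm{Sk}}(L),$$

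where $H_K$ denotes the framed colored HOMFLYPT invariants.

### 2.2 Main results

The $\mathcal S$-module $\mathsf D_K$ is defined in Section 3.1. It is spanned by *broken links*, which have strands in $S^3$ and strands in $L$, joined at points of $K$ called junctions. It depends only on the framed link.

A *solution* is a map $\Psi$ of $\mathcal S$-modules with source $\mathsf D_K$. Its *partition function* is the image $\Psi(\emptyset)$ of the empty broken link. A solution with values in $\widehat{\mathrm{Sk}}(L;-)$ is *positive* if the following holds. Whenever a broken link $\delta$ avoids a meridian disk of $L$, all terms of $\Psi(\delta)$ meet that disk non-negatively. This is the initial condition of the conormal filling.

**Theorem 2.1.** *For every framed oriented link $K$, there is exactly one positive solution whose partition function has coefficient $1$ on the empty link. Its partition function is $\mathsf Z_K$.*

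Now let $K$ be the closure of an $n$-strand braid $\beta$, with the blackboard framing. Every framed link is of this form, by Markov stabilization. In Section 4 we define words $w$ in chords $A_{ij}$, $1\le i,j\le n$. They generate an $\mathcal S$-module $\mathsf B$ that depends only on the permutation of $\beta$.

**Theorem 2.2.**

*(a) The module $\mathsf D_K$ is the quotient of $\mathsf B$ by the $2n^2$ families of relations $\mathsf C_{ij}(w)$ and $\mathsf D_{ij}(w)$ in (4.6) and (4.7). Each relation is an explicit finite sum of words. The coefficients are tangles in $\Lambda\times[0,1]$ multiplied by elements of $\mathbb Z[z,a^{\pm1}]$.*

*(b) The relations $\mathsf D_{ij}(w)$ and the $m$ meridian relations (4.8) already determine the solution in Theorem 2.1.*

*(c) If $K$ is a knot, the classical limits of $\mathsf C_{ij}(\emptyset)$ and $\mathsf D_{ij}(\emptyset)$ are, up to units and a change of variables, the differentials of the degree one chords $c_{ij}$ and $d_{ij}$ of knot contact homology, with $U=a^{-2}$. They therefore present $HC_0(K)$ as a noncommutative algebra.*

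We call these relations the *Hamiltonian* of $\beta$.

**Theorem 2.3.**

*(a) For every link, iterating the Hamiltonian eliminates the chords. It produces elements $\mathsf A^{(\alpha)}_d\in\mathrm{Sk}(\Lambda)$ of degree $d\ge1$ such that $\mathsf Z_K$ is the unique solution in $\widehat{\mathrm{Sk}}(L)$, with coefficient $1$ on the empty link, of*

$$\Big(\mathsf P^{(\alpha)}_{1,0}-\mathsf P^{(\alpha)}_{0,0}-\sum_{d\ge1}\mathsf A^{(\alpha)}_d\Big)\mathsf Z=0,\qquad \alpha=1,\dots,m.$$

*(b) Let $K$ be a hyperbolic knot. If $\mathsf P\in\mathrm{Sk}(\Lambda)$ satisfies $\mathsf P\cdot\emptyset=0$ in $\mathsf D_K$, then $\mathsf P$ vanishes after setting $b=a$.*

The degree in (a) is defined in Section 4.1. The polynomial operators of the unknot and the Hopf link remain non-zero when all framing variables are identified, so (b) shows that hyperbolic knots behave differently. Its proof uses solutions for complement fillings, which we construct for all links in Proposition 3.3.

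## 3 The skein $D$-module of a link

### 3.1 Broken links

A *broken link* with boundary $S$ consists of two framed oriented tangles, one in $S^3$ and one in $L$. We call their strands $V$-strands and $U$-strands respectively. The $U$-strands meet $\Lambda$ in $S$. Both tangles avoid $K$, viewed also as the core of $L$, except at finitely many *junctions*.

At a junction, one $V$-strand and one $U$-strand end on $K$. They arrive flat in the half plane given by the framing. Either both point toward $K$, and the junction has type $v$, or both point away, and it has type $u$. Isotopies may move junctions along $K$, but not past each other.

In local formulas we draw $K$ as an upward line with the framing to the right, in both manifolds. Diagrams are read from bottom to top and composed from right to left. We write $KV^kU^l$ for the line with $k$ upward $V$-strands and $l$ upward $U$-strands on its right. Thus

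$$v\colon KVU\to K,\qquad u\colon K\to KVU.$$

Junctions involve the strands nearest to $K$, and any further strands pass by on the right. Let $T_V$ be the positive crossing of the two nearest $V$-strands. Let $Y_V$ be the positive full twist of the nearest $V$-strand around $K$. Define $T_U$ and $Y_U$ in the same way.

**Definition 3.1.** The module $\mathsf D_K(S)$ is spanned by isotopy classes of broken links with boundary $S$, modulo the skein relations in $S^3$ and in $L$ and the relations

$$
\begin{aligned}
&\text{(W1)}\quad v\,v\,T_V=v\,v\,T_U &&\text{on }KV^2U^2,\\
&\text{(W2)}\quad T_V\,u\,u=T_U\,u\,u&&\text{on }K,\\
&\text{(W3)}\quad u\,v=-z+v\,T_VT_U\,u&&\text{on }KVU,\\
&\text{(W4)}\quad Y_V=1-v\,T_V\,u&&\text{on }KV,\\
&\text{(W5)}\quad Y_U=1-v\,T_U\,u&&\text{on }KU.
\end{aligned}
$$

Stacking along $\Lambda$ makes $\mathsf D_K$ an $\mathcal S$-module.

We will need the consequence

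$$Y_V^{-1}=1+v\,T_V^{-1}\,Y_U^{-1}\,u.\tag{3.1}$$

To prove it, note that (W2), (W4) and (W5) give $Y_Vu=Y_Uu$. Since $Y_V$ and $Y_U$ commute, $Y_V^{-1}u=Y_U^{-1}u$. An isotopy gives $Y_Vv=v\,T_VY_VT_V$ on $KV^2U$. Hence, by (W4),

$$Y_V^{-1}-1=Y_V^{-1}v\,T_Vu=v\,T_V^{-1}Y_V^{-1}u=v\,T_V^{-1}Y_U^{-1}u.$$

### 3.2 The conormal filling

**Proposition 3.2.** *There is a positive solution with partition function $\mathsf Z_K$.*

*Proof.* Let $H_k$ be the Hecke algebra of $k$ upward strands, with generators $T_i$ satisfying $T_i-T_i^{-1}=z$. It is split semisimple over $\mathbb Q(q)$. In $H_k\otimes H_k$ put

$$T_i'=T_i\otimes1,\qquad T_i''=1\otimes T_i,\qquad E_i=T'_i-T''_i,\qquad c_i=T_i'T_i''.$$

The quadratic relation gives

$$(1+c_i)E_i=E_i(1+c_i)=0.\tag{3.2}$$

Let $I_k$ be the right ideal generated by $E_1,\dots,E_{k-1}$. Choose an idempotent $p_k$ such that $1-p_k$ generates $I_k$. Put

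$$\partial_k=\sum_{i=1}^{k}c_{k-1}c_{k-2}\cdots c_i,$$

where the term $i=k$ is $1$, and $\partial_0=0$.

We claim that $\partial_kE_j$ lies in the right ideal generated by $E_1,\dots,E_{k-2}$. The terms of $\partial_k$ with $i>j+1$ commute with $E_j$, and they occur only if $j\le k-2$. For $i<j$, the braid relation gives $c_{k-1}\cdots c_iE_j=E_{j-1}c_{k-1}\cdots c_i$. The terms $i=j$ and $i=j+1$ together contribute $c_{k-1}\cdots c_{j+1}(1+c_j)E_j=0$. The claim follows. Consequently

$$p_{k-1}\partial_kp_k=p_{k-1}\partial_k,\qquad p_{k+1}p_k=p_{k+1}.\tag{3.3}$$

Given a broken link, label the arcs of $K$ between junctions by integers $k\ge0$. The label must increase by one at each $v$ and decrease by one at each $u$. Replace an arc labeled $k$ by $k$ parallel strands in $S^3$ and $k$ parallel strands in $L$, and insert $p_k$ on this pair of cables. At the junctions insert

$$v=p_{k+1},\qquad u=-z\,p_{k-1}\partial_k,$$

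where $k$ is the label below the junction. Evaluate the resulting link in $S^3$ and sum over all labelings. This defines $\Psi$.

By (3.3), we may check the relations without intermediate idempotents, working modulo the right ideal of the outgoing cable.

- (W1) holds because $E_{k+1}\in I_{k+2}$.

- For (W2), write $\partial_{k-1}\partial_k=\sum_\pi c_\pi$, summed over the shortest representatives of the cosets $\mathfrak S_{k-2}\pi$ in $\mathfrak S_k$. Here $c_\pi$ is the product of the $c_i$ along a reduced word. This set is preserved by left multiplication by the last simple transposition. So the sum has $1+c_{k-1}$ as a left factor, and (3.2) applies.

- (W3) is the identity $\partial_{k+1}=1+c_k\partial_k$.

- For (W4), induction on $k$ gives
$$Y_V=T'_k\cdots T'_1T'_1\cdots T'_k=1+z\sum_{i=1}^kT'_i\cdots T'_{k-1}T'_kT'_{k-1}\cdots T'_i .$$
Modulo $E_1,\dots,E_{k-1}$, a left factor $T''_{k-1}\cdots T''_i$ can be replaced by $T'_i\cdots T'_{k-1}$. So the sum equals $T_k'\partial_k$, as required. The proof of (W5) is symmetric.

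If the broken link avoids a meridian disk, each term meets that disk in as many upward strands as the label there. Hence the sum lies in the completion and $\Psi$ is positive.

Finally, the closure of $h\in H_k$ in a solid torus is $\sum_\lambda\chi_\lambda(h)\mathsf W_\lambda$, where $\chi_\lambda$ is the character of the irreducible module $S^\lambda$. These modules are self-dual under the anti-automorphism that fixes the $T_i$. Therefore

$$(\chi_\lambda\otimes\chi_\mu)(p_k)=\dim S^\lambda\otimes_{H_k}S^\mu=\delta_{\lambda\mu}.$$

The closures of the $p_k$ thus sum to $\sum_\lambda\mathsf W_\lambda\otimes\mathsf W_\lambda$, and $\Psi(\emptyset)=\mathsf Z_K$. ∎

### 3.3 Complement fillings

Split $K$ into sublinks $K'$ and $K''$. Let $E$ be the exterior of $K'$ and let $L''$ be the conormal of $K''$. Set $b_\alpha=a$ for the components of $K'$.

**Proposition 3.3.** *There is a solution with values in the skein of $E\sqcup L''$, completed in $L''$. Its partition function is $\sum_\lambda[K''_\lambda]\otimes\mathsf W_\lambda$, where $[K''_\lambda]\in\mathrm{Sk}(E)$ is $K''$ decorated by the tuple $\lambda$. In particular, for $K'=K$ the partition function is the empty link.*

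*Proof.* Along $K''$ we proceed as in Proposition 3.2, without evaluating in $S^3$.

Along a component of $K'$, use cylindrical coordinates $(r,\theta,t)$, with the framing at $\theta=0$. Push the $V$-strands out of the tube $r<2$. Map $L_\alpha\setminus K_\alpha=\{0<r\le1\}$ into this tube by the orientation preserving map

$$(r,\theta,t)\mapsto(2-r,-\theta,t),$$

and reverse the $U$-strands. Then $\partial L_\alpha$ becomes a boundary torus of $E$. Upward $U$-strands become downward strands $W$, lying in reverse order between this torus and the $V$-strands.

Let $c$ denote the braiding. For a given strand, let $X$ be everything on its left, including the boundary torus. For the rightmost $W$, put $N=(c_{W,X}c_{X,W})^{-1}$. Then

$$T_V\mapsto c_{V,V},\qquad T_U\mapsto c_{W,W},\qquad Y_V\mapsto c_{V,X}c_{X,V},\qquad Y_U\mapsto a^{-2}N.$$

The factor $a^{-2}$ appears because the image of a constant horizontal framing turns through $-2\theta$. At junctions we join the two legs by a cap $WV\to1$ or a cup $1\to WV$, and set

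$$v\mapsto\mathrm{cap},\qquad u\mapsto a^{-1}(1-N)\,\mathrm{cup}.$$

Abbreviate $c=c_{W,W}$. For a second strand $W$ placed to the right of the first, the corresponding operator is $N'=c^{-1}Nc^{-1}$, which commutes with $N$. We check the relations.

- (W1) holds because a crossing slides over two nested caps.

- (W2) holds in the same way for cups, since $(1-N')(1-N)$ commutes with $c$.

- For (W5), we have $c(1-N')=c-Nc^{-1}$. Closing the right strand gives $a-a^{-1}N$. Hence $vT_Uu\mapsto1-a^{-2}N$.

- For (W3), write $c-Nc^{-1}=(1-N)c^{-1}+z$. In $\mathrm{cap}\,(c^{-1}\otimes c_{V,V})\,\mathrm{cup}$ the cup passes entirely over the cap, so this diagram is a cap followed by a cup. Also $\mathrm{cap}\,c_{V,V}\,\mathrm{cup}$ is a positive curl. Hence $vT_VT_Uu$ and $uv+z$ have the same image.

- For (W4), the full twist of both legs of a cup around $X$ is trivial. So $N\,\mathrm{cup}$ is the diagram in which the $V$-leg encircles $X$ positively and passes over the $W$-leg. After we apply $c_{V,V}$ and the cap, the arc containing the $W$-leg lies below everything and shrinks to a positive curl. Hence $vT_Vu\mapsto a^{-1}(a-aY_V)$. ∎

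## 4 The Hamiltonian of a braid closure

### 4.1 Chords

Draw the closure of $\beta$ with its return strands on the right. Below $\beta$, fix a slab in which $K$ consists of vertical lines $1,\dots,n$. The $j$-th *cut* is the meridian disk of $L$ just below line $j$. The *degree* of a tangle in $L$ or in $\Lambda\times[0,1]$ is its total intersection number with the $n$ cuts.

Define $\mathsf B$ as in Definition 3.1, but with all $V$-strands and junctions confined to the slab, also during isotopies. The $U$-strands may run anywhere in $L\setminus K$.

Let $u_j$ and $v_i$ be junctions on lines $j$ and $i$ whose $V$-legs run to the right, in front of the remaining lines. A *word* is a diagram

$$w=v_{i_1}\cdots v_{i_k}\,u_{j_k}\cdots u_{j_1},\qquad k\ge0,$$

whose $U$-legs run radially out to $\Lambda$. Its $V$-strands are nested, and a strand from line $j$ to line $i$ is called a *chord* $A_{ij}$. Any other way of continuing the $U$-legs is obtained by acting on $w$ with a tangle in $\mathcal S$. We suppress such continuations in formulas when an isotopy dictates them.

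Let $M_i$ be the diagram in which a $V$-strand comes from the right in front of the lines, encircles line $i$ positively, and returns. By (W4) and (3.1),

$$M_i=1-v_iT_Vu_i,\qquad M_i^{-1}=1+v_iT_V^{-1}Y_U^{-1}u_i.\tag{4.1}$$

Junctions on different lines exchange heights by isotopy. In such an exchange, the leg from the line further left passes in front. Together with (W1)–(W3), this gives

$$
u_jv_i=\begin{cases}v_iT_Vu_j,&j<i,\\ v_iT_V^{-1}u_j,&j>i,\\ -z+v_iT_VT_Uu_i,&j=i,\end{cases}\tag{4.2}
$$

and

$$
\begin{aligned}
v_iv_jT_V&=v_jv_i,& T_Vu_iu_j&=u_ju_i\qquad(i<j),\\
v_iv_iT_V&=v_iv_iT_U,& T_Vu_iu_i&=T_Uu_iu_i.
\end{aligned}\tag{4.3}
$$

Call a slab diagram *upward* if its $V$-part is built only from the $u_j$, the $v_i$ and crossings of upward strands.

**Lemma 4.1.** *With tangles of $U$-strands as coefficients:*

1. *A slab diagram without $V$-ends is a combination of words.*
2. *A slab diagram with just one $V$-end, outgoing at the top, is a combination of diagrams $w\,u_j$.*
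3. *A slab diagram with just one $V$-end, incoming at the bottom, is a combination of diagrams $v_i\,w$.*

*For upward diagrams it suffices to use (4.2), (4.3) and $T_V-T_V^{-1}=z$, and the scalars lie in $\mathbb Z[z]$. No step changes the $U$-strands near the cuts.*

*Proof.* By (4.1), a place where a $V$-strand passes behind a line can be removed at the cost of terms with two more junctions and no new such places. So assume that all $V$-strands lie in front.

Use (4.2) to move every $u$ below every $v$. Between them there remains a tangle in a ball whose ends all point upward. It is a combination of braids. By (4.3) and the quadratic relation, a crossing directly below two $v$'s or directly above two $u$'s can be removed. Absorb the braid into the $u$'s in case 2, and into the $v$'s otherwise.

For an upward diagram the first step is not needed, and the middle tangle is already a braid. ∎

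### 4.2 The relations

Let $\phi_\beta(h)$ be the slab diagram obtained by sliding a diagram $h$ down through $\beta$. For a positive generator $\sigma_k$, a junction on the over strand passes freely, while the leg of a junction on the under strand hooks around the over strand. Thus

$$\phi_{\sigma_k}\colon\quad u_k\mapsto M_ku_{k+1},\quad u_{k+1}\mapsto u_k,\quad v_k\mapsto v_{k+1}M_k^{-1},\quad v_{k+1}\mapsto v_k,\tag{4.4}$$

and the other junctions are fixed. The inverse sends $u_k\mapsto u_{k+1}$, $u_{k+1}\mapsto M_{k+1}^{-1}u_k$, $v_k\mapsto v_{k+1}$ and $v_{k+1}\mapsto v_kM_{k+1}$.

By (4.1), $\phi_\beta(u_j)$ and $\phi_\beta(v_i)$ are combinations of upward diagrams. Lemma 4.1 then gives

$$\phi_\beta(u_j)=\sum_k\Phi^R_{kj}\,u_k,\qquad \phi_\beta(v_i)=\sum_kv_k\,\Phi^L_{ik},$$

where $\Phi^R_{kj}$ and $\Phi^L_{ik}$ are combinations of words.

Let $\operatorname{ptr}$ denote closing $V$-strands to the right, inside the slab. Put $B_{ij}=\operatorname{ptr}(u_jv_i)$. Closing $T_V^{\pm1}$ gives $a^{\pm1}$, and closing the identity gives $(a-a^{-1})/z$. So (4.2) and (W5) give

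$$B_{ij}=\begin{cases}a\,v_iu_j,&i>j,\\ a^{-1}v_iu_j,&i<j,\\ a^{-1}-a\,Y_U,&i=j,\end{cases}\tag{4.5}$$

where $Y_U$ encircles line $i$.

Now slide the lowest junction of a diagram down through its cut, around the closure, and down through $\beta$ to the top of the slab. Its $V$-leg trails behind along the innermost return path, which can be contracted into the slab. Applied to $w\,B_{ij}=\operatorname{ptr}(w\,u_jv_i)$ and to $v_i\,w\,u_j$, this isotopy gives the following identities in $\mathsf D_K$:

$$\mathsf C_{ij}(w)\colon\qquad w\,B_{ij}=x_i^{-1}\sum_kv_k\,\Phi^L_{ik}\,w\,u_j,\tag{4.6}$$

$$\mathsf D_{ij}(w)\colon\qquad v_i\,w\,u_j=x_j\sum_k\Phi^R_{kj}\,B_{ik}\,w.\tag{4.7}$$

The symbol $x_j^{\pm1}$ records that the $U$-leg of the moved junction has been dragged along. It now crosses the $j$-th cut once, with the indicated sign.

Both sides consist of upward diagrams, so Lemma 4.1 expands them in words. The coefficients are as stated in Theorem 2.2(a). All coefficients on the right of (4.7) have degree exactly $1$.

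Finally, closing the $U$-strand in (W5) gives the *meridian relations*

$$\big(\mathsf P^{(\alpha)}_{1,0}-\mathsf P^{(\alpha)}_{0,0}\big)\,\emptyset=-b_\alpha\,\langle v_iu_i\rangle.\tag{4.8}$$

Here line $i$ belongs to $K_\alpha$, and the brackets mean that the two $U$-legs are joined directly.

### 4.3 The unknot

Take $n=1$ and join the $U$-legs in $\mathsf D_{11}(\emptyset)$. By (4.8), the left side is $b^{-1}(\mathsf P_{0,0}-\mathsf P_{1,0})\emptyset$. The right side is the closure of $a^{-1}-aY_U$ along the longitude. The closure of $Y_U$ is $b^{-1}\mathsf P_{1,1}$, since $\mathsf P_{1,1}$ carries the framing of the torus. We obtain

$$\big(\mathsf P_{0,0}-\mathsf P_{1,0}-a^{-1}b\,\mathsf P_{0,1}+a\,\mathsf P_{1,1}\big)\,\emptyset=0.$$

This is the operator found from holomorphic disks in [ES20], in the normalization of [ELN, §6.3].

### 4.4 Proof of Theorem 2.2(a)

Let $\mathsf Q$ be the quotient of $\mathsf B$ by the submodule generated by (4.6) and (4.7). We construct an inverse of the natural map $\mathsf Q\to\mathsf D_K$.

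Allow slab diagrams to have $V$-ends of either orientation at the top and bottom, to the right of the lines. We claim that

$$\operatorname{ptr}(g\,h)=\operatorname{ptr}\big(\phi_\beta(h)\,g\big)\quad\text{in }\mathsf Q\tag{4.9}$$

whenever both compositions are defined. On the right side, the $U$-legs of $h$ are dragged around the closure.

If (4.9) holds for $h_1$ and $h_2$ and all $g$, then it holds for $h_2h_1$. By (4.1), it is therefore enough to treat three cases.

- If $h$ is a $V$-tangle to the right of the lines, then $\phi_\beta(h)=h$ and (4.9) is an isotopy inside the slab.
- If $h=u_j$ with extra strands on the right, close the extra strands first. Then $g$ has a single incoming end, and by Lemma 4.1 it is a combination of diagrams $v_iw$. For these, (4.9) is $\mathsf D_{ij}(w)$.
- If $h=v_i$, the same argument reduces (4.9) to the relations $\mathsf C_{ij}(w)$.

Now consider any broken link. After a small isotopy it misses the braid axis. We may also assume that its $V$-strands meet the disk under the slab transversally, and that no junction lies on this disk. Move the intersection points to the right of the lines, and compress the $V$-strands and junctions into the slab. The broken link becomes the closure of $\beta$ composed with a slab diagram $f$. Assign to it $\operatorname{ptr}(f)\in\mathsf Q$.

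We check that this is well defined. Changing the paths used to move the intersection points replaces $f=gh$ by $\phi_\beta(h)g$ for some $h$. So does an isotopy in which a junction or an extremum of a $V$-strand crosses the disk. These changes are covered by (4.9). The only other event in a generic isotopy is a $V$-strand crossing the axis. This adds or removes a rightmost end of $f$ at the top and bottom, and does not change $\operatorname{ptr}(f)$. Finally, each defining relation is local and can be applied inside the slab.

The assignment thus gives a map $\mathsf D_K\to\mathsf Q$, which is inverse to the natural one. By Lemma 4.1, both modules are generated by words. ∎

### 4.5 Proof of Theorem 2.2(c)

Let $K$ be a knot. Following $V$-strands forward and $U$-strands backward splits a diagram into *broken strings*. For $w=\emptyset$, every term of (4.6) and (4.7) is, before straightening, a single string with two ends on $\Lambda$.

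Define the *symbol* of such a string as follows. Write, from right to left, a noncommuting letter $A_{ij}$ for each $V$-strand from line $j$ to line $i$. Multiply by central variables $\mu^{\pm1}$ and $x_j^{\pm1}$ that record how the $U$-strands wind around the core and cross the cuts. In accordance with (W5), put $A_{ii}=1-\mu$. The *classical limit* of a relation is its symbol at $z=0$.

Up to terms divisible by $z$, the rules (4.2), (4.3) and $T_V-T_V^{-1}=z$ preserve the way in which strands are joined into strings. We may therefore compute the classical limit before straightening. The $u_j$ then behave as vectors and the $v_i$ as covectors, with

$$v_iu_j=A_{ij},\qquad M_k=1-u_kv_k,\qquad M_k^{-1}=1+\mu^{-1}u_kv_k.$$

Put $A_{ij}=a_{ij}$ for $i<j$ and $A_{ij}=-\mu a_{ij}$ for $i>j$. Then (4.4) becomes

$$u_k\mapsto u_{k+1}-u_k\,a_{k,k+1},\qquad v_k\mapsto v_{k+1}-a_{k+1,k}\,v_k,$$

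with $u_{k+1}\mapsto u_k$ and $v_{k+1}\mapsto v_k$. Pairing vectors with covectors gives, for $i\ne k,k+1$,

$$
\begin{aligned}
a_{ik}&\mapsto a_{i,k+1}-a_{ik}a_{k,k+1},& a_{i,k+1}&\mapsto a_{ik},& a_{k,k+1}&\mapsto-a_{k+1,k},\\
a_{ki}&\mapsto a_{k+1,i}-a_{k+1,k}a_{ki},& a_{k+1,i}&\mapsto a_{ki},& a_{k+1,k}&\mapsto-a_{k,k+1}.
\end{aligned}
$$

This is the braid action of [Ng, §3]. The symbols of $\Phi^L$ and $\Phi^R$ are the matrices of the same name there. By (4.5), the symbol of $B$ is $a\hat A$, where $U=a^{-2}$ and

$$\hat A_{ij}=UA_{ij}\ \ (i<j),\qquad \hat A_{ij}=A_{ij}\ \ (i>j),\qquad \hat A_{ii}=U-\mu .$$

With $\mathbf\Lambda=\operatorname{diag}(a^{-1}x_j^{-1})$, the classical limits of (4.6) and (4.7) are thus

$$\hat A=\mathbf\Lambda\,\Phi^LA,\qquad A=\hat A\,\Phi^R\mathbf\Lambda^{-1}.\tag{4.10}$$

We may rescale $u_j$ by a monomial and $v_j$ by its inverse. Since the permutation of $\beta$ is an $n$-cycle, this brings $\mathbf\Lambda$ to the form $\operatorname{diag}(a^{-n}x^{-1},1,\dots,1)$, where $x=x_1\cdots x_n$. If $\omega$ is the writhe and $\lambda=a^{-\omega-1}\mu^{-\omega}x^{-1}$, the first entry is $\lambda\mu^{\omega}U^{-(\omega-n+1)/2}$.

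The equations (4.10) are then exactly $\partial c_{ij}=0$ and $\partial d_{ij}=0$ in the knot DGA [EENS, Ng]. The differentials of the remaining degree one generators are the entries of $A-\mathbf\Lambda\phi_\beta(A)\mathbf\Lambda^{-1}$. They vanish as a consequence of (4.10), since $\phi_\beta(A)=\Phi^LA\,\Phi^R$. Hence (4.10) presents $HC_0(K)$. ∎

## 5 Uniqueness and elimination

### 5.1 Proof of Theorems 2.1 and 2.2(b)

Existence is Proposition 3.2. Since words generate $\mathsf D_K$, a solution $\Psi$ is determined by the elements $\mathsf Z_w=\Psi(w)$. Words avoid the cuts, so for a positive solution every $\mathsf Z_w$ has only terms of degree $\ge0$.

Take two families $(\mathsf Z_w)$ with this property that satisfy (4.7) and (4.8), and whose members $\mathsf Z_\emptyset$ have the same coefficient on the empty link. Denote their difference again by $(\mathsf Z_w)$, and suppose that it is not zero. Let $d\ge0$ be the least degree that occurs in any $\mathsf Z_w$.

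Every non-empty word has the form $v_i\,w\,u_j$. The coefficients on the right of (4.7) have degree $1$. So the elements belonging to non-empty words have only terms of degree $\ge d+1$, and the degree $d$ part of $\mathsf Z_\emptyset$ is non-zero.

By (4.8), this part is annihilated by $\mathsf P^{(\alpha)}_{1,0}-\mathsf P^{(\alpha)}_{0,0}$ for all $\alpha$. By (2.1), it is a multiple of the empty link. That coefficient is zero, a contradiction. ∎

### 5.2 Proof of Theorem 2.3

(a) Let $F^d\subset\mathsf D_K$ be spanned by the elements $t\cdot w$, with $w$ a word and $t$ a tangle of degree $\ge d$. Relation (4.7) writes each non-empty word as a finite sum of degree $1$ tangles applied to words.

Substitute it into the right side of (4.8), and continue to substitute for every non-empty word that appears. The terms that reach the empty word at step $d$ form an element $\mathsf A_d^{(\alpha)}\in\mathrm{Sk}(\Lambda)$ of degree $d$. For every $d$,

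$$\Big(\mathsf P^{(\alpha)}_{1,0}-\mathsf P^{(\alpha)}_{0,0}-\sum_{e=1}^{d}\mathsf A^{(\alpha)}_e\Big)\,\emptyset\in F^{d+1}.$$

A positive solution maps $F^{d+1}$ to degrees $\ge d+1$. Hence $\mathsf Z_K$ satisfies the stated equations. For uniqueness, apply (2.1) to the lowest degree part of the difference of two solutions, as in Section 5.1.

(b) We use the theorem of Kalfagianni and Lin [KL, Theorem A]. Let $M$ be an atoroidal rational homology sphere. Choose one link in each homotopy class of links without null-homotopic components. Then there is an invariant of oriented links in $M$ that satisfies the HOMFLYPT relation and takes arbitrarily prescribed values on the chosen links and on the unknot. Its values lie in a power series ring containing the Laurent polynomials in the two skein variables.

It follows that the chosen links and the empty link are linearly independent in the skein module of $M$ over the field of fractions. The same holds for framed links, since the framing can be compensated by a power of $a$ given by the total self-linking number.

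Suppose that $\mathsf P\cdot\emptyset=0$. Set $b=a$ and apply Proposition 3.3 with $K'=K$. Then $\mathsf P|_{b=a}$, placed in a collar of the boundary with its strands reversed, is zero in the skein module of the exterior $E$.

The skein algebra of a torus is spanned by one link for each finite multiset of non-zero homology classes [Pr]. Write $\mathsf P|_{b=a}=\sum_ic_i\Gamma_i$, where the links $\Gamma_i$ have distinct multisets.

By Thurston's Dehn filling theorem, we can fill $E$ to a hyperbolic rational homology sphere $M$. We choose the slope not parallel to any class occurring in the $\Gamma_i$, nor to any non-zero difference of two such classes. Distinct classes then become distinct non-trivial powers of the core geodesic, and these are not conjugate in $\pi_1(M)$.

The $\Gamma_i$ therefore lie in distinct homotopy classes and have no null-homotopic components. We may include them among the chosen links, so they are linearly independent. Hence all $c_i$ vanish. ∎
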